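\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\newcommand{\n}{\mathfrak n}
\newcommand{\dd}{\mathfrak d}
\newcommand{\kk}{\mathfrak k}
\newcommand{\zz}{\mathfrak z}
\newcommand{\rr}{\mathfrak r}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\zset}{\Psi^{-1}(0)}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\grad}{grad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{\sc The sharp H\"older regularity of quotients by nonclosed groups}
\author{Claude}
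\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F. Battaglia proved that the complex and symplectic quotients attached to an
arbitrary convex polytope are homeomorphic \cite{B}. We show that the mapping
from the former to the latter is H\"older continuous, and we read its best
exponent off the polytope. More generally, we find the best exponent for
K\"ahler quotients by any Lie subgroup of a compact group, closed or not,
abelian or not.
\end{abstract}

\noindent{\small 2020 \textit{Mathematics Subject Classification.}
Primary: 14M25. Secondary: 53D20, 14L24, 32M05.}

\section*{Introduction}

This paper determines the regularity of the identification between complex and
symplectic quotients across their singular strata. Let
$\D=\{\ell_1\geq0,\dots,\ell_d\geq0\}$ be a convex polytope with $d$ facets,
where the $\ell_j$ are affine functions. Following E. Prato \cite{P}, one
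attaches to $\D$ a subgroup $N$ of the torus $T^d$, in general nonclosed. From it
F. Battaglia constructs a symplectic quotient $M_\D=\zset/N$ \cite{Bs} and a
complex quotient $X_\D=\C^d_\D/\!/N_\C$ \cite{B}, both stratified by quasifolds.
She proves that the natural mapping $\chi_\D\colon M_\D\to X_\D$ is a
homeomorphism and a diffeomorphism on each stratum \cite[Theorem~3.16]{B}; the
case of simple polytopes is in \cite{BP}. The mapping $\chi_\D$ is induced by an
inclusion, and the difficulty lies in the continuity of its inverse, which is
induced by a retraction $\Xi\colon\C^d_\D\to\zset$.

This leads to our question: how regular is $\chi_\D^{-1}$, that is $\Xi$, where
the strata meet?

For a proper face $F$, let $I_F$ be the set of those $j$ for which $\ell_j$
vanishes on $F$. Let $G$ range over the faces of dimension $\dim F+1$ that
contain $F$, pick a point $p_G$ in the relative interior of each, and set
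\begin{equation}\label{alphaF}
\alpha_F=\min_G\ \min_{j\in I_F\setminus I_G}\
\frac{\ell_j(p_G)}{\sum_{k\in I_F}\ell_k(p_G)} .
\end{equation}
We prove that, near the points corresponding to $F$, the mapping $\Xi$ is
H\"older continuous of exponent $\alpha_F$. If $F$ is regular then $\alpha_F=1$.
If $F$ is singular then $\alpha_F\leq1/2$ and no larger exponent works; the best
exponent of the moment mapping $X_\D\to\D$ is then $2\alpha_F$. At a vertex of the
regular icosahedron, with unit normals, $\alpha_F$ is the irrational number
$(5-\sqrt5)/10$.

The question makes sense well beyond polytopes, and we answer it in general. Let
a compact group act in a Hamiltonian way on a K\"ahler manifold, the action
extending holomorphically to the complexified group, and let $N$ be any Lie
subgroup. We show that the best exponent at a point of the quotient is attained,
and we compute it from the slice representation. For a linear representation of
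a complex reductive group with nonconstant invariants the answer is
$$\min_{f,\,v}\ \frac{\ord_vf}{\deg f},$$
where $f$ ranges over the nonconstant homogeneous invariants, $v$ ranges over the
null cone, and $\ord$ is the order of vanishing. For nonclosed groups, invariants
are replaced by products of real powers, modelled on the functions used in
\cite[\S2.3]{B}.

In this generality the continuity of $\Xi$ is due to P. Heinzner, G. Schwarz and
H. St\"otzel \cite{HS,HSt}. For linear actions of reductive groups $\Xi$ is
semialgebraic, so the {\L}ojasiewicz inequality yields some H\"older exponent,
without giving its value. The classical sharp result is the theorem of
A. Ostrowski \cite{O}, refined by L. Elsner \cite{E}, that the spectrum of a
$k\times k$ matrix is H\"older continuous of exponent $1/k$. This is the case of
the conjugation action. We know of no earlier determination of the exponent for
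general polytopes or general representations.

The main step concerns two nearby vectors in a representation. They have to be
moved along their orbits, until their lengths are comparable to the minimal ones,
without being pulled too far apart. We do this through a one-parameter family of
minimum problems. Each minimizer produces a chord of the zero set of the moment
mapping, and the maximum principle shows that a chord whose midpoint lies in the
null cone cannot be short. This gives a differential inequality for the minimum,
with the right constant. An induction over slices, in the spirit of \cite{SL} and
of the induction on depth in \cite{B}, then removes the linearity assumption.

\section{The two quotients}

We begin by fixing the setting. The letters $C$ and $c_0$ denote positive
constants that may change from line to line.

\subsection{Quotients by nonclosed groups}\label{setting}

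Let $U$ be a compact connected Lie group, with an invariant inner product on its
Lie algebra. Let $Z$ be a connected K\"ahler manifold on which $U_\C$ acts
holomorphically. Assume that $U$ preserves the K\"ahler form and has an
equivariant moment mapping. Let $N$ be a Lie subgroup of $U$, not necessarily
closed or connected, with Lie algebra $\n$, and let $\Psi\colon Z\to\n^*$ be the
induced moment mapping. We normalize it so that $\grad\Psi^\xi=J\xi_Z$, where
$\xi_Z$ is the vector field generated by $\xi\in\n$.

Write $\n=\kk\oplus\zz$, with $\kk=[\n,\n]$ and $\zz$ the center. The group
$K=\exp\kk$ is compact and semisimple. Set
$$N^0=\exp\n,\qquad A=K_\C\exp(i\zz)=K\exp(i\n),\qquad N_\C=NA .$$
The group $A$ is closed in $U_\C$, is normalized by $N$, and commutes with
$\exp\zz$. Let $Z^{ss}$ be the set of points $z$ such that $\ol{Az}$ meets $\zset$.
Since $A$ is compatible with the Cartan decomposition of $U_\C$, the results of
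\cite{HS,HSt}, collected in \cite[\S3]{HSS}, give the following.

\begin{thm}[Heinzner--Schwarz, Heinzner--St\"otzel]\label{known}
The set $Z^{ss}$ is open. For $z\in Z^{ss}$ the set $\Xi(z)=\ol{Az}\cap\zset$ is a
single $K$-orbit, and $\Xi\colon Z^{ss}\to\zset/K$ is continuous.
\end{thm}

In particular $\Xi$ is $N$-equivariant, and is constant on the closure in $Z^{ss}$
of each $A$-orbit. Call $z,z'\in Z^{ss}$ equivalent if $N\ol{Az}$ and $\ol{Az'}$
meet in $Z^{ss}$, and let $X=Z^{ss}/\!/N_\C$ be the quotient. With $M=\zset/N$, the
inclusion induces a homeomorphism $\chi\colon M\to X$, whose inverse is induced by
$\Xi$.

The spaces $X$ and $M$ need not be Hausdorff, so we measure the regularity of
$\chi^{-1}$ on its lift $\Xi$. We write $\dist$ for the Riemannian distance of $Z$,
and for the infimum of the distances between two subsets. This is a metric on
$\zset/K$ and a pseudometric on $M$. We shall prove the upper bounds in $\zset/K$
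and the lower bounds in $M$, so that both hold in either space.

\subsection{The case of a polytope}\label{polytope}

We use the notation of \cite{B}. Let $\D\subset\dd^*$ be a convex polytope of full
dimension, with facet inequalities
$\ell_j=\langle\cdot,X_j\rangle-\lambda_j\geq0$, $j=1,\dots,d$. Let $Q\subset\dd$ be
a quasilattice containing the $X_j$, that is, a finitely generated subgroup
containing them. The mapping $\pi\colon\R^d\to\dd$, $e_j\mapsto X_j$, induces a
homomorphism $T^d\to\dd/Q$, whose kernel is $N$. Thus $\n=\ker\pi$, the group $K$
is trivial, and $A=\exp(i\n)$.

Take $Z=\C^d$. The set $\zset$ consists of the points $x$ such that
$|x_j|^2=\ell_j(p)$ for all $j$ and some $p\in\D$. We write $p=\Phi(x)$, and we say
that $x$ lies over the face $F$ if $p$ is in its relative interior. By
\cite[\S3.4]{B}, $Z^{ss}$ is the open set $\C^d_\D$, and $X$, $M$, $\chi$ are $X_\D$,
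$M_\D$, $\chi_\D$. A face $F$ is \emph{regular} if the $X_j$ with $j\in I_F$ are
linearly independent, and \emph{singular} if they are not.

\section{The linear model}\label{linear}

In this section $Z=V$ is a unitary representation of $U$, with moment mapping
$\mu^\xi(v)=\frac12\langle i\xi v,v\rangle$, $\xi\in\n$.

\subsection{The invariant functions}

Define the \emph{capacity} and the \emph{null cone} by
$$\capa(v)=\inf_{a\in A}|av|,\qquad \NN=\{v\in V\mid\capa(v)=0\}.$$
The function $t\mapsto|\exp(it\xi)v|^2$ is convex, with derivative $4\mu^\xi(v)$ at
$0$. Hence $\mu(v)=0$ if and only if $|v|=\capa(v)$, and $\Xi(v)$ is the set of
shortest vectors of $\ol{Av}$. It follows from Theorem~\ref{known} that $\capa$ is
continuous and constant on orbit closures. It is also invariant under $N_\C$. Both
$\capa$ and $\Xi$ are positively homogeneous of degree one.

Choose nonzero homogeneous generators $f_1,\dots,f_r$ of the algebra $\C[V]^K$, of
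positive degrees, that are eigenvectors for $\zz$:
$$f_j(\exp(i\xi)v)=e^{\gamma_j(\xi)}f_j(v),\qquad\xi\in\zz,\quad\gamma_j\in\zz^*.$$
Consider the polytope
$$\CC=\Big\{c\in\R^r_{\geq0}\ \Big|\ \sum c_j\gamma_j=0,\ \ \sum c_j\deg f_j=1\Big\}.$$
For $c\in\CC$ let $P_c=\prod_{c_j>0}|f_j|^{c_j}$. Let $P$ be the maximum of the $P_c$
over the vertices of $\CC$, with $P=0$ if $\CC$ is empty.

\begin{lemma}\label{compare}
We have $C^{-1}P\leq\capa\leq CP$ on $V$.
\end{lemma}

\begin{proof}
The function $P$ is continuous, $A$-invariant and homogeneous of degree one, which
gives the first inequality. Both functions are constant on orbit closures. For the
second inequality it is therefore enough to show that $P(x)>0$ on the compact set
of unit vectors $x$ with $\mu(x)=0$.

If $\zz=0$ we need some $f_j(x)\neq0$. This holds because invariants of a reductive
group separate the disjoint closed invariant algebraic sets $\{0\}$ and
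$\ol{K_\C x}$. Applying this case to $\kk$ we obtain, for general $\n$,
$$\capa(v)\leq\inf_{g\in K_\C}|gv|\leq C\max_j|f_j(v)|^{1/\deg f_j}.$$
Now suppose that $P(x)=0$. No vertex of $\CC$, hence no point of $\CC$, is supported
in $I=\{j\mid f_j(x)\neq0\}$. So $0$ is not in the convex hull of the $\gamma_j$ with
$j\in I$, and some $\xi\in\zz$ has $\gamma_j(\xi)<0$ for all $j\in I$. Taking
$v=\exp(it\xi)x$ with $t\to+\infty$ gives $\capa(x)=0$, a contradiction.
\end{proof}

\subsection{The exponent}

\begin{defn}[Exponent]
The \emph{exponent} of $V$ with respect to $\n$ is
$$\alpha(V)=\min\Big\{\sum_jc_j\ord_vf_j\ \Big|\ c\in\CC,\ v\in\NN\Big\},$$
with $\alpha(V)=1$ if $\CC$ is empty.
\end{defn}

The orders take finitely many values, so the minimum exists and is attained at a
vertex of $\CC$. It is positive by Lemma~\ref{compare}, and $v=0$ shows that it is at
most $1$.

\begin{lemma}\label{exponent}
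Let $\alpha=\alpha(V)$.
\begin{enumerate}
\item For each $v\in\NN$ we have $\capa(v+w)=O(|w|^\alpha)$ as $w\to0$. If
$\alpha<1$, there are $v\in\NN$ and $w\in V$ with $\capa(v+tw)\geq c_0t^\alpha$ for
small $t>0$. In particular $\alpha$ does not depend on the generators, and is not
changed by adding to $V$ a summand on which $\n$ acts trivially.
\item Either $\alpha=1$ or $\alpha\leq1/2$.
\item Let $\n$ be abelian, let the $f_j$ be coordinates diagonalizing its action, and
let $\CC\neq\emptyset$. Then $\alpha$ is the least positive coordinate of a vertex of
$\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $f_j(v+w)=O(|w|^{\ord_vf_j})$, and this order is exact along a generic
line through $v$. Apply Lemma~\ref{compare}. For the last claim, note that
$\capa(v_0+v)^2=|v_0|^2+\capa(v)^2$ when $v_0$ is in the added summand.

2. We may assume that $\n$ fixes no nonzero vector and that $\NN\neq V$. Eigenvectors
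of the operators $i\xi$ with nonzero eigenvalue belong to $\NN$, and they span $V$.
So the complex cone $\NN$ is not closed under addition, and there are $v,v'\in\NN$
and $c\in\CC$ with $P_c(v+v')\neq0$. If $c_j>0$, then $f_j$ restricts to a nonzero
binary form on the plane spanned by $v,v'$. Hence
$\ord_vf_j+\ord_{v'}f_j\leq\deg f_j$. Multiplying by $c_j$ and summing gives
$2\alpha\leq1$.

3. For a vertex $c$ and $v\in\NN$, the sum in the definition is $\sum_{v_j=0}c_j$.
Being positive, it is at least one of the positive coordinates of $c$. Conversely, let
$I$ be the support of a vertex $c$ and let $j\in I$. No point of $\CC$ has support
properly contained in $I$. So a vector $v$ with support $I\setminus\{j\}$ is in $\NN$,
and for it the sum equals $c_j$.
\end{proof}

\begin{remark}\label{closedcase}
If $N$ is closed, the $\gamma_j$ lie in a lattice and the vertices of $\CC$ are
rational. A power of each corresponding $P_c$ is then the modulus of an
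$N^0$-invariant polynomial. On the other hand $|f|\leq C\capa^{\deg f}$ for every
homogeneous invariant $f$. So, for $\CC\neq\emptyset$, the exponent is the rational
number $\min\ord_vf/\deg f$ of the introduction. Multiplying together the translates
of $f$ under $N/N^0$ shows that one may use the invariants of $N$ or those of $N^0$.
\end{remark}

\subsection{The chords of the zero set}

The next lemma is a case of the minimum principle of C. Kiselman and J.-J. Loeb
\cite{Kis,L}. We include a proof.

\begin{lemma}\label{psh}
The function $\log\capa$ is plurisubharmonic on $V$, or identically $-\infty$.
\end{lemma}

\begin{proof}
Embed $U$ in a unitary group and let it act on pairs of matrices by
$g(a,b)=(ga,bg^{-1})$. Let $v_*$ be the pair of identity matrices. In the direct sum
of this representation with $V$, $\capa(v,\varepsilon v_*)$ decreases to $\capa(v)$ as
$\varepsilon\downarrow0$. So it suffices to show that $\log\capa$ is smooth near
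$(v,\varepsilon v_*)$ and has nonnegative Levi form there.

The function $\xi\mapsto|\exp(i\xi)v_*|$ is proper on $\n$. Thus the $A$-orbit of
$(v,\varepsilon v_*)$ contains a zero $x$ of $\mu$, and by invariance we may work at
$x$. The mapping $\xi\mapsto\xi x$ is injective on $\n_\C$. For small
$w\perp\n_\C x$ we have $\mu(x+w)=O(|w|^2)$. The implicit function theorem gives a
smooth $\xi(w)\in\n$, with $\xi(w)=O(|w|^2)$, such that $\mu$ vanishes at
$\exp(i\xi(w))(x+w)$. Therefore
$$\capa(x+w)^2=|\exp(i\xi(w))(x+w)|^2=|x+w|^2+O(|w|^4)$$
is smooth in $w$. In the holomorphic coordinates $(\zeta,w)\mapsto\exp(\zeta)(x+w)$,
$\zeta\in\n_\C$, the function $\log\capa$ does not depend on $\zeta$. Its Levi form at
the origin is that of $\log|x+w|$, which is nonnegative.
\end{proof}

\begin{lemma}[Chords]\label{chords}
If $\mu(m+u)=\mu(m-u)=0$ and $m\in\NN$, then
$$|u|^2\geq\alpha(V)\,\big(|m|^2+|u|^2\big).$$
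\end{lemma}

\begin{proof}
Let $\alpha=\alpha(V)$ and assume $(m,u)\neq0$. For $\zeta\in\C$ set
$$h(\zeta)=\tfrac12\big(\capa(m+\zeta u)^2+\capa(m-\zeta u)^2\big).$$
The parallelogram law gives $h(\zeta)\leq|m|^2+|\zeta|^2|u|^2$, with equality at
$\zeta=1$. A sum of logarithmically subharmonic functions is logarithmically
subharmonic, so by Lemma~\ref{psh} the function $\log h-2\alpha\log|\zeta|$ is
subharmonic on $\C^*$. By Lemma~\ref{exponent} it is bounded above near $0$, hence it
extends subharmonically to $\C$. The maximum principle on the disc of radius $t\geq1$
gives
$$|m|^2+|u|^2=h(1)\leq t^{-2\alpha}\big(|m|^2+t^2|u|^2\big).$$
Equality holds at $t=1$, so the derivative of the right-hand side is nonnegative
there. This is the claim.
\end{proof}

\subsection{The pairs of $A$-orbits}

\begin{prop}[Moving two vectors]\label{pairs}
Let $\alpha=\alpha(V)$. There are constants $R\geq1$ and $C$ with the following
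property. Let $|v|,|v'|\leq1$, and assume that
$$\rho=\Big(\tfrac12\capa(v)^2+\tfrac12\capa(v')^2\Big)^{1/2}$$
is positive. Then there are $u,u'\in V$ such that
$$\rho u\in\ol{Av},\quad\rho u'\in\ol{Av'},\quad|u|,|u'|\leq R,\quad
\rho\,|u-u'|^\alpha\leq C|v-v'|^\alpha .$$
\end{prop}

\begin{proof}
We first extend Lemma~\ref{chords} to all chords. Let
$q=\sum_c\prod_{c_j>0}|f_j|$, the sum being over the vertices of $\CC$. This function
is semialgebraic and its zero set is $\NN$. On the ball of radius $2$ it is Lipschitz
and satisfies $q\leq C\capa$, because all $c_j\leq1$.

Recall the {\L}ojasiewicz inequality \cite[Corollary~2.6.7]{BCR}: if $\phi_1,\phi_2$
are continuous semialgebraic functions on a compact semialgebraic set, and $\phi_1$
vanishes wherever $\phi_2$ does, then $|\phi_1|\leq C|\phi_2|^\theta$ for some
$\theta>0$. By Lemma~\ref{chords} we may apply it to $\max(\alpha-|u|^2,0)$ and $q(m)$,
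and we get
\begin{equation}\label{loj}
|u|^2\geq\alpha-Cq(m)^\theta\qquad\text{if }\ \mu(m\pm u)=0,\quad|m|^2+|u|^2=1 .
\end{equation}

If $v=v'$, take $\rho u=\rho u'\in\Xi(v)$. Assume $v\neq v'$, and for $s>0$ set
$$e(s)=\min\big\{|m|^2+s^2|w|^2\ \big|\ m+w\in\ol{Av},\ m-w\in\ol{Av'}\big\}.$$
The minimum exists, since we minimize a proper function on a closed set. We have
$e(1)=\rho^2$, and $\rho^2\leq e(s)\leq s^2\rho^2$ for $s\geq1$. The function $e$ is
concave in $s^2$, hence locally Lipschitz. Where it is differentiable,
$e'(s)=2s|w|^2$ for any minimizer $(m,w)$.

Let $(m,w)$ be a minimizer for some $s\geq1$, and let $\xi\in\n$. Moving both $m+w$ and
$m-w$ by $\exp(it\xi)$ gives $\mu^\xi(m)+s^2\mu^\xi(w)=0$. Moving the first by
$\exp(it\xi)$ and the second by $\exp(-it\xi)$ gives $\dot m=i\xi w$ and
$\dot w=i\xi m$, hence $(1+s^2)\operatorname{Re}\langle i\xi m,w\rangle=0$. Together
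these say that
$$\mu(m+sw)=\mu(m-sw)=0 .$$
So (\ref{loj}) applies to the pair $(m,sw)/\sqrt e$. Moreover
$|w|/\sqrt e\leq1/s\leq\rho/\sqrt e$ and $\capa(m+w)=\capa(v)\leq\sqrt2\rho$, so
$$q\Big(\frac m{\sqrt e}\Big)\leq q\Big(\frac{m+w}{\sqrt e}\Big)+C\frac{|w|}{\sqrt e}
\leq C\frac\rho{\sqrt e}.$$
Put $g=(\sqrt e/\rho)^\theta$. We have shown that, for a constant $b\geq1$ independent
of $v,v'$ and for almost every $s\geq1$,
$$\frac{sg'}{\theta g}=\frac{s^2|w|^2}{e}\geq\alpha\Big(1-\frac bg\Big).$$
This means that $(g(s)-b)s^{-\theta\alpha}$ is nondecreasing on $[1,\infty)$.

Let $S=2/|v-v'|\geq1$. The pair $v,v'$ itself shows that $e(S)\leq2$. Since $g(1)=1$,
there is a largest $s_0\in[1,S]$ with $g(s_0)\leq b+1$. We claim that
\begin{equation}\label{szero}
\rho\,s_0^{-\alpha}\leq\sqrt2\,S^{-\alpha}.
\end{equation}
If $s_0=S$ this follows from $\rho\leq1$. Otherwise $g(s_0)=b+1$, and monotonicity
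gives $s_0^{-\theta\alpha}\leq g(S)S^{-\theta\alpha}$, which implies (\ref{szero}).

Finally, take a minimizer $(m,w)$ for $s_0$ and set $u=(m+w)/\rho$, $u'=(m-w)/\rho$ and
$R=2(b+1)^{1/\theta}$. Then $|u|,|u'|\leq R$ and $|u-u'|\leq R/s_0$. The required
estimate follows from (\ref{szero}).
\end{proof}

\section{The regularity of the mapping $\chi^{-1}$}

We return to the setting of Section~\ref{setting}. For $x\in\zset$ let $\n_x$ be the
stabilizer of $x$ in $\n$. The \emph{slice representation} $V_x$ is the orthogonal
complement in $T_xZ$ of the sum of $\n_\C x$ and the vectors fixed by $\n_x$. It is a
unitary representation of the closure of $H=\exp\n_x$. We denote by $\alpha(x)$ its
exponent with respect to $\n_x$, and we set $\beta(x)=\min(1,2\alpha(x))$.

\subsection{Building blocks: deformations and slices}

The equation $\Psi=0$ is not quadratic on a slice, and the induction will rescale it.
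We therefore work with families of equations.

\begin{defn}[Deformation]\label{deformation}
Let $x\in\zset$, let $\Omega$ be an $N^0$-invariant open neighborhood of $x$, and let
$\Lambda$ be an open neighborhood of $0$ in a Euclidean space. A \emph{deformation at
$x$} is a pair of smooth mappings $\nu\colon\Lambda\times\Omega\to\n^*$ and
$\psi\colon\Lambda\times\Omega\to\R$ such that:
\begin{enumerate}
\item[(a)] for each $\tau\in\Lambda$, $\nu(\tau,\cdot)$ is $N^0$-equivariant and
$\psi(\tau,\cdot)$ is $N^0$-invariant;
\item[(b)] for all $\tau$ and all $z$ in some neighborhood of $x$, if $\xi\in\n_x$ and
$\xi_Z(z)=0$, then $\nu^\xi$ and $d\nu^\xi$ vanish at $(\tau,z)$;
\item[(c)] $\nu(0,z)=\Psi(z)+O(\dist(z,x)^3)$.
\end{enumerate}
\end{defn}

We shall prove the following statement in Section~\ref{induction}.

\begin{prop}[Local estimate]\label{local}
Let $(\nu,\psi)$ be a deformation at $x$ and let $O\subset\Omega$ be a neighborhood of
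$x$. There are a neighborhood of $(0,x)$ and a constant $C$ such that, for any two
points $(\tau,z)$, $(\tau',z')$ of this neighborhood, there exist $y\in\ol{Az}\cap O$
and $y'\in\ol{Az'}\cap O$ with
$$\nu(\tau,y)=\nu(\tau',y')=0,$$
$$\dist(y,y')\leq CD^{\alpha(x)},\qquad|\psi(\tau,y)-\psi(\tau',y')|\leq CD^{\beta(x)},$$
where $D=|\tau-\tau'|+\dist(z,z')$.
\end{prop}

We first transfer a deformation to the slice. Let $A'\subset A$ be the group built from
$\n_x$ as $A$ is built from $\n$. Averaging a holomorphic chart over the closure of $H$
gives an $H$-equivariant biholomorphism $\iota$ from a ball $B\subset T_xZ$, centered at
$0$, onto a neighborhood of $x$, with $\iota(0)=x$ and $d\iota_0$ the identity. When $Z$
is a vector space with a linear action we take $\iota(w)=x+w$.

The zero set of $\xi\in\n_x$ in $\iota(B)$ is connected and contains $x$, and $d\Psi^\xi$
vanishes along it. So $\Psi$, together with any smooth invariant function, is a
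deformation without parameters.

If $w$ and $\exp(i\xi)w$ are in $B$, with $\xi\in\n_x$, then by convexity so is
$\exp(it\xi)w$ for $0\leq t\leq1$. Being holomorphic and equivariant, $\iota$ maps this
curve to an integral curve of $J\xi_Z$. Hence $\iota(aw)=a\iota(w)$ whenever $a\in A'$
and $w,aw\in B$, and so
\begin{equation}\label{closures}
\iota\big(\ol{A'w}\cap B\big)\subset\ol{A\iota(w)}\qquad\text{for }w\in B .
\end{equation}

Write $\n=\n_x\oplus\rr$ orthogonally, and let $W=(\n_\C x)^\perp=W_0\oplus V_x$, where
$W_0$ is fixed by $\n_x$. Given a deformation, consider the equation
$$\nu\big(\tau,\exp(i\eta)\iota(w)\big)\big|_{\rr}=0,\qquad\eta\in\rr,\quad w\in W .$$
By (c), its derivative in $\eta$ at the origin is the bilinear form given by the
Riemannian product of $\xi_Z(x)$ and $\eta_Z(x)$, which is positive definite on $\rr$.
Its derivative in $w$ is zero. So it has a unique small solution $\eta(\tau,w)$, which is
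smooth and satisfies $\eta(0,w)=O(|w|^2)$. By uniqueness $\eta$ is $H$-equivariant. Set
$$\sigma(\tau,w)=\exp(i\eta(\tau,w))\,\iota(w),$$
$$\nu'(\tau,w)=\nu(\tau,\sigma(\tau,w))|_{\n_x},\qquad
\psi'(\tau,w)=\psi(\tau,\sigma(\tau,w)).$$
The mapping $\sigma$ is $H$-equivariant, the differential of $\sigma(0,\cdot)$ at $0$ is
the inclusion of $W$, and $\nu'(\tau,w)=0$ implies $\nu(\tau,\sigma(\tau,w))=0$.

\begin{lemma}[Reduction to the slice]\label{slice}
Suppose that Proposition~\ref{local} holds at the origin of $V_x$, for the algebra
$\n_x$. Then it holds at $x$. Moreover, for all small $v\in V_x$,
\begin{equation}\label{lower}
\dist\big(\Xi(\iota(v)),\ol Nx\big)\geq c_0\capa'(v),
\end{equation}
where $\capa'$ is the capacity with respect to $A'$.
\end{lemma}

\begin{proof}
Regard the $W_0$-component of $w$ as a further parameter. Then $(\nu',\psi')$ is a
deformation at $0\in V_x$. Indeed (a) and (b) follow from the equivariance of $\sigma$ and
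the chain rule. For (c), note that if $\xi\in\n_x$ then $\Psi^\xi$ vanishes at $x$
together with its differential, and its Hessian there is
$v\mapsto\langle i\xi v,v\rangle$.

The mapping $\zz\times A\times(W\cap B)\to Z$, $(\zeta,a,w)\mapsto\exp(\zeta)a\iota(w)$, is
a submersion at $(0,1,0)$. So we can write $z=\exp(\zeta(z))a(z)\iota(w(z))$ near $x$,
with smooth $\zeta,a,w$ taking the values $0,1,0$ at $x$. Apply the hypothesis to
$(\tau,w(z))$ and $(\tau',w(z'))$. Since $A'$ acts trivially on $W_0$, we obtain small
points $y_1\in\ol{A'w(z)}$ and $y_1'\in\ol{A'w(z')}$ of $W$ that satisfy the conclusion
for $(\nu',\psi')$. Put
$$y=\exp(\zeta(z))\,\sigma(\tau,y_1),\qquad y'=\exp(\zeta(z'))\,\sigma(\tau',y_1').$$
By (\ref{closures}) these points are in $\ol{Az}$ and $\ol{Az'}$. By (a) we have
$\nu(\tau,y)=0$ and $\psi(\tau,y)=\psi'(\tau,y_1)$, and similarly for $y'$. The estimates
follow because $\zeta$, $w$ and $\sigma$ are smooth.

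For (\ref{lower}) take $\nu=\Psi$. Given a small $v\in V_x$, we get a small
$y_1\in\ol{A'v}$ with $\sigma(y_1)\in\Xi(\iota(v))$, and $|y_1|\geq\capa'(v)$. Now $\n$ is
an ideal in the Lie algebra of the compact group $\ol N$, so its orthogonal complement
there commutes with $\n$. Thus the tangent space of $\ol Nx$ at $x$ is spanned by $\n x$
and by vectors fixed by $\n_x$, and it is orthogonal to $V_x$. It follows that
$\dist(\sigma(y_1),\ol Nx)\geq|y_1|/2$ for small $y_1\in V_x$.
\end{proof}

\subsection{The induction}\label{induction}

\begin{proof}[Proof of Proposition~\ref{local}]
We argue by induction on $\dim\n_x$, for all $Z$, $U$ and $N$ at once. By
Lemma~\ref{slice} we may assume that $Z=V$ is as in Section~\ref{linear}, that $x=0$, and
that $\n$ fixes no nonzero vector. If $V=0$, then $\nu=0$ by (b) and the claim is trivial.
This covers the case $\n=0$. In general, the proposition and (\ref{lower}) hold at every
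nonzero point of $\mu^{-1}(0)$, since such a point has a smaller stabilizer. Put
$\alpha=\alpha(V)$ and $\beta=\min(1,2\alpha)$, and let $R$ be as in
Proposition~\ref{pairs}.

\medskip\noindent\emph{Comparison of the exponents.}
Let $x_1\neq0$ be a zero of $\mu$. We show that $\alpha(x_1)\geq\alpha$. Let $A'$ and
$\capa'$ refer to $V_{x_1}$. By Lemma~\ref{exponent} and homogeneity, it is enough to prove
$\capa'(v_1+w)=O(|w|^\alpha)$ for $w\in V_{x_1}$, when $v_1$ is in the null cone of
$V_{x_1}$ and $|v_1|\leq1/2$.

Fix $\varepsilon>0$ such that (\ref{lower}) holds at $x_1$ for vectors of norm
$\varepsilon$. Put $t=\capa'(v_1+w)/\varepsilon$. Then $t\to0$ as $w\to0$, and we may assume
$t>0$. For small $w$ the vectors
$$v=tx_1+v_1,\qquad v'=tx_1+v_1+w$$
have norm at most $1$. Since $A'$ fixes $x_1$, the set $\ol{Av}$ contains $tx_1$, and
$\ol{Av'}$ contains a point $t(x_1+w_1)$ with $w_1\in V_{x_1}$ and
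$|w_1|=\capa'(w_1)=\varepsilon$. So, with $\rho$ as in Proposition~\ref{pairs},
$$t|x_1|/\sqrt2\leq\rho\leq t(|x_1|+\varepsilon),\qquad
\dist(\Xi(v),\Xi(v'))\geq c_0\varepsilon t .$$
For the vectors $u,u'$ given by that proposition,
$\dist(\Xi(u),\Xi(u'))=\dist(\Xi(v),\Xi(v'))/\rho$ is therefore bounded below independently
of $w$. Since $\Xi$ is uniformly continuous on the closed ball of radius $R$, so is
$|u-u'|$. Hence $t\leq C\rho\leq C|w|^\alpha$, as required.

\medskip\noindent\emph{Rescaling.}
By (b), $\nu(\tau,\cdot)$ vanishes to second order at $0$. The differential of
$\psi(\tau,\cdot)$ at $0$ is an invariant linear form, hence is zero. Therefore
$$\tilde\nu(\tau,t,v)=t^{-2}\nu(\tau,tv),\qquad
\tilde\psi(\tau,t,v)=t^{-2}\big(\psi(\tau,tv)-\psi(\tau,0)\big)$$
extend smoothly across $t=0$, for small $(\tau,t)$ and $|v|<R+1$. By (c) we have
$\tilde\nu(0,0,\cdot)=\mu$. Properties (a) and (b) are inherited for $t\neq0$, and by
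continuity for $t=0$. Thus $(\tilde\nu,\tilde\psi)$ is a deformation, with parameter
$(\tau,t)$, at each zero $x_1$ of $\mu$ with $1\leq|x_1|\leq R$. By induction and the
previous step, it satisfies the estimates near $x_1$ with exponents $\alpha$ and $\beta$.

The set $E=\{u\mid|u|\leq R,\ \capa(u)\geq1\}$ is compact. Each point of $E$ is carried
arbitrarily close to such an $x_1$ by an element of $A$, which is a linear mapping
preserving every orbit closure. So the estimates hold near each point of $E$. By
compactness there is $\delta>0$ with the following property.

\begin{itemize}
\item[($*$)] If $u\in E$ and $|u-u'|,|\tau|,|\tau'|,|t|<\delta$, there are
$\tilde y\in\ol{Au}$ and $\tilde y'\in\ol{Au'}$, of norm less than $R+1$, such that
$\tilde\nu(\tau,t,\tilde y)=\tilde\nu(\tau',t,\tilde y')=0$ and
$$|\tilde y-\tilde y'|\leq C\tilde D^\alpha,\qquad
|\tilde\psi(\tau,t,\tilde y)-\tilde\psi(\tau',t,\tilde y')|\leq C\tilde D^\beta,$$
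where $\tilde D=|\tau-\tau'|+|u-u'|$.
\end{itemize}

In particular, for each small $(\tau,v)$ there is $y\in\ol{Av}$ with
\begin{equation}\label{size}
\nu(\tau,y)=0,\qquad|y|\leq(R+1)\capa(v).
\end{equation}
If $\capa(v)=0$, take $y=0$. Otherwise apply ($*$) with $t=\capa(v)$, $\tau'=\tau$ and
$u=u'\in\Xi(v/t)$, and take $y=t\tilde y$.

\medskip\noindent\emph{The estimates.}
Let $(\tau,v)$ and $(\tau',v')$ be small, and let $\rho\leq1$ be as in
Proposition~\ref{pairs}. If $\rho=0$, take $y=y'=0$. Otherwise that proposition gives $u,u'$
with
\begin{equation}\label{key}
\rho\,|u-u'|^\alpha\leq CD^\alpha .
\end{equation}
Exchanging the two points if necessary, we may assume that $\capa(v)\geq\rho$, so that
$u\in E$.

If $|u-u'|\geq\delta$, then $\rho\leq CD^\alpha$. Choose $y$ and $y'$ separately by
(\ref{size}). Then $|y-y'|\leq C\rho$ and
$|\psi(\tau,y)-\psi(\tau',y')|\leq C|\tau-\tau'|+C\rho^2$, which is enough.

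If $|u-u'|<\delta$, apply ($*$) with $t=\rho$ and set $y=\rho\tilde y$, $y'=\rho\tilde y'$. By
(\ref{key}) we have $\rho\tilde D^\alpha\leq CD^\alpha$, which bounds $|y-y'|$. Since
$\beta/\alpha\leq2$ and $\rho\leq1$, we also have
$\rho^2\tilde D^\beta\leq(\rho\tilde D^\alpha)^{\beta/\alpha}\leq CD^\beta$. Hence
$$|\psi(\tau,y)-\psi(\tau',y')|\leq C|\tau-\tau'|+C\rho^2\tilde D^\beta\leq CD^\beta .$$
In all cases $|y|,|y'|\leq C\rho$, so these points are in $O$ when $v$ and $v'$ are small.
\end{proof}

\subsection{The main results}

We can now prove the two theorems described in the introduction. The second is deduced from
the first.

\begin{thm}[The sharp exponent of a K\"ahler quotient]\label{main}
Let $Z$, $U$ and $N$ be as in Section~\ref{setting}, let $x\in\zset$, and let
$\alpha=\alpha(x)$. The class of $x$ has an open neighborhood in $X$, with inverse image
$Y\subset Z^{ss}$, such that:
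\begin{enumerate}
\item the lift $\Xi$ of $\chi^{-1}$ is locally H\"older continuous of exponent $\alpha$ on $Y$;
\item for every smooth $N$-invariant function $\psi$ on $Z$, the function $\psi\circ\Xi$ is
locally H\"older continuous of exponent $\min(1,2\alpha)$ on $Y$.
\end{enumerate}
Either $\alpha=1$, or $\alpha\leq1/2$ and neither exponent can be increased on any neighborhood
of $x$. In the second case every neighborhood of $x$ contains a smooth curve $z_t$ such that
$\Xi(z_0)=Kx$ and, for small $t>0$,
\begin{equation}\label{sharp}
\dist\big(N\Xi(z_t),N\Xi(z_0)\big)\geq c_0t^\alpha .
\end{equation}
\end{thm}

\begin{thm}[The sharp exponent of a polytope]\label{toric}
Let $\D$ be any convex polytope, with any choice of normals and quasilattice as in
Section~\ref{polytope}. Let $x\in\zset$ lie over a proper face $F$.
\begin{enumerate}
\item The exponent $\alpha(x)$ is the number $\alpha_F$ of (\ref{alphaF}). It equals $1$ if $F$
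is regular and is at most $1/2$ if $F$ is singular.
\item If $F$ is singular, the best H\"older exponent near $x$ is $\alpha_F$ for the lift
$\Xi\colon\C^d_\D\to\zset$ of $\chi_\D^{-1}$, and $2\alpha_F$ for the moment mapping
$\Phi\circ\Xi\colon\C^d_\D\to\D$. Both are attained.
\item On the whole of $\C^d_\D$, the mapping $\Xi$ is locally H\"older continuous of exponent
$a\in(0,1]$ if and only if $a\leq\alpha_F$ for every vertex $F$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{local} with $\nu=\Psi$. The points $y,y'$ belong to $\Xi(z)$ and
$\Xi(z')$, so $\Xi$ is H\"older continuous of exponent $\alpha$ on an open neighborhood $O'$ of
$x$. Let $Y=\{z\in Z^{ss}\mid\Xi(z)\subset NO'\}$, which is the inverse image of an open subset
of $X$. Each point of $Y$ is carried into $O'$ by an element of $N_\C$. Since $\Xi$ is
$A$-invariant and $N$-equivariant, and $N$ acts by isometries, this proves 1.

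Let $\alpha<1$. By Lemma~\ref{exponent}, $\alpha\leq1/2$, and there are $v,w\in V_x$ with
$\capa'(v)=0$ and $\capa'(v+tw)\geq c_0t^\alpha$. By homogeneity $v$ can be taken arbitrarily
small. Set $z_t=\iota(v+tw)$. Then $\Xi(z_0)=Kx$ by (\ref{closures}), and (\ref{sharp}) follows
from (\ref{lower}). Let $\psi$ be a smooth $\ol N$-invariant function that equals
$\dist(\cdot,\ol Nx)^2$ near the compact orbit $\ol Nx$. Then
$\psi(\Xi(z_t))-\psi(\Xi(z_0))\geq c_0t^{2\alpha}$. So both exponents are sharp.

Comparing 1 with the sharpness at other points, we find that
\begin{equation}\label{lsc}
\alpha(x')\geq\alpha(x)\qquad\text{for all }x'\in\zset\cap Y .
\end{equation}
Each $z\in Y$ is carried by $A$ arbitrarily close to such an $x'$. So
Proposition~\ref{local}, applied to $(\Psi,\psi)$ at $x'$, proves 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{toric}]
We have $x_j=0$ exactly for $j\in I_F$, so $\n_x=\n\cap\R^{I_F}$. This algebra acts trivially on
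the remaining coordinates, whose span contains $\n_\C x$. Thus $V_x$ is $\C^{I_F}$ with its
fixed part removed, and we may compute the exponent on $\C^{I_F}$, with the coordinates as
generators.

A vector $c\in\R^{I_F}$ satisfies $\sum c_j\gamma_j=0$ if and only if it annihilates all linear
relations among the $X_j$, $j\in I_F$. This means that $c_j=\langle u,X_j\rangle$ for some
$u\in\dd^*$. The nonnegative vectors of this form make up the tangent cone of $\D$ along $F$,
taken modulo the directions of $F$. So $\CC$ is a section of this cone, that is, the link of $F$.
The edges of the cone correspond to the faces $G$ of dimension $\dim F+1$ containing $F$, and
are spanned by the vectors $(\ell_j(p_G))_{j\in I_F}$. Point 3 of Lemma~\ref{exponent} now gives
$\alpha(x)=\alpha_F$.

If $F$ is regular, then $\n_x=0$ and $\alpha_F=1$. Conversely, if $\alpha_F=1$, every vertex of
$\CC$ is a standard basis vector. An interior point of $\D$ gives a point of $\CC$ with positive
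coordinates, so all basis vectors occur. Then $\n_x=0$ and $F$ is regular. This proves 1.

The functions $\ell_j\circ\Phi=|x_j|^2$ extend to smooth invariant functions on $\C^d$. So 2
follows from Theorem~\ref{main}, except for the sharpness for $\Phi\circ\Xi$. By the proof of
Lemma~\ref{slice}, the curve in (\ref{sharp}) has $\Xi(z_t)=\exp(i\eta)(x+y_1)$, with $\eta$
small, $y_1\in\C^{I_F}$ and $|y_1|\geq c_0t^{\alpha_F}$. Hence
$\sum_{j\in I_F}\ell_j(\Phi(\Xi(z_t)))\geq c_0t^{2\alpha_F}$, while this sum vanishes at $t=0$.

For 3, note that the points of $\zset$ over any face accumulate at points over each of its
vertices. By (\ref{lsc}) the minimum of $\alpha(x)$ is attained over a vertex.
\end{proof}

Theorem~\ref{main} at the origin of a representation gives, by homogeneity, an inequality of
Ostrowski--Elsner type.

\begin{cor}\label{ostrowski}
Let $V$ be as in Section~\ref{linear} and let $\alpha=\alpha(V)$. Then
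$$\dist(\Xi(v),\Xi(v'))\leq C\,|v-v'|^\alpha\,(|v|+|v'|)^{1-\alpha}$$
for all $v,v'\in V$, and $\alpha$ is the largest number in $(0,1]$ for which such an inequality
holds.
\end{cor}

\begin{example}
Take the regular icosahedron with unit normals. At a vertex, $\CC$ is a regular pentagon, and
its coordinates are proportional to the distances from the five sides. At a vertex of the
pentagon these are in the ratio $0:0:1:\varphi:1$, where $\varphi=(1+\sqrt5)/2$. Hence the
exponent is $1/(2+\varphi)=(5-\sqrt5)/10$. By Remark~\ref{closedcase}, no quotient by a closed
group has this exponent.
\end{example}

\begin{example}
Let $N=U(k)$ act by simultaneous conjugation on tuples of $k\times k$ matrices. A tuple $v$ in
the null cone is strictly upper triangular in some basis. A diagonal conjugation multiplies the
entry $(i,j)$ by $\varepsilon^{j-i}$, so $\capa(v+w)\leq C(\varepsilon+\varepsilon^{1-k}|w|)$ for
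$\varepsilon\leq1$. Taking $\varepsilon=|w|^{1/k}$ gives $\alpha\geq1/k$. The determinant of the
first matrix vanishes to order one at a nilpotent Jordan block, so $\alpha=1/k$, whatever the
length of the tuples. For a single matrix, Corollary~\ref{ostrowski} is Ostrowski's theorem up
to the value of the constant.
\end{example}

\begin{remark}
The comparison of complex and symplectic quotients originates in \cite{KN}. Its topological
form was established in \cite{Kir,N,HL} for complex reductive groups and in \cite{HS,HSt} for
real ones. On the quantitative side, the capacity has been studied for operator scaling:
explicit continuity bounds are given in \cite{GGOW}, and local H\"older continuity, with an
exponent depending only on the dimensions, is proved in \cite{BGT}. See also \cite{BBBCF} for
the Brascamp--Lieb constant. Those results concern the minimal value of the norm, whereas
Theorem~\ref{main} controls the minimizing orbit itself. Our exponents are explicit, but the
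constants come from compactness arguments and we do not estimate them.
\end{remark}

\end{document}
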